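# Band edge localisation for alloy-type Schrödinger operators with summable interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study Schrödinger operators $-\Delta+V_0+\sum_i\omega_if(\cdot-i)$ on $\mathbb R^d$ with a periodic background, independent Hölder continuous couplings, and a non-negative single-site potential $f$ of unbounded support. We prove exponential localisation and strong dynamical localisation at the band edges whenever $f$ is summable. No rate of decay is required. For $f$ of order $|x|^{-m}$ this covers all exponents $m>d$, which is optimal, whereas earlier results need at least $m>2d$. The main tool is a Wegner estimate for arbitrarily many separated boxes that has product form, although the boxes are dependent. It replaces independence at a distance in the multiscale analysis.

**AMS-MSC 2020:** Primary: 82B44; Secondary: 47B80, 60H25, 35J10

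## 1 Introduction and main results

The standard continuum model of an electron in a disordered crystal is the alloy-type operator

$$H_\omega=-\Delta+V_0+V_\omega,\qquad V_\omega=\sum_{i\in\mathbb Z^d}\omega_i\,f(\cdot-i),$$

on $L^2(\mathbb R^d)$. Here $V_0$ is periodic, the couplings $\omega_i$ are independent and identically distributed, and $f$ is the potential of a single impurity.

One expects the states near the edges of the spectrum to be localised. For compactly supported $f\ge0$ this is well understood [2, 4, 8, 13, 14, 17, 22]. The usual proof is the multiscale analysis of Fröhlich and Spencer [12] and von Dreifus and Klein [10]. It relies on the independence of the operators in distant boxes.

Screened impurities have unbounded range, and then every coupling acts on every box. Suppose that $f(x)\le C(1+|x|)^{-m}$. The operator is well defined as soon as $m>d$, but localisation has been proved only for faster decay.

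- Kirsch, Stollmann and Stolz [18] obtained pure point spectrum at band edges for $m>3d$ or $m>4d$, depending on the regularity of $f$. Their preprint, which gives power-law decay of the eigenfunctions, has the thresholds $2d$ and $3d$. Extensions to other models are in [20, 25, 26].
- Chulaevsky [7] proved spectral and dynamical localisation for power-law profiles with $m>2d$, at low energy or strong disorder. On the lattice he reached $m>d$, even for singular couplings, for a special piecewise constant profile [6].
- Partial dynamical results at band edges are in [3, 9]. Seelmann and Täufer [22] remark that they know of no proof of dynamical localisation there when $f$ has unbounded support.

The method of [18] restores independence by treating the influence of distant couplings as an error. This error has to be smaller than the energy resolution of the analysis, and that forces a rate of decay.

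We show that no rate is needed. Localisation holds at the band edges for every non-zero summable $f\ge0$. We do not neglect the influence of one box on another. Instead, we compare it with the influence of a single coupling placed where a resonant eigenfunction is largest. By summability, the second influence dominates the first, however many boxes are involved. Consequently, the probability of simultaneous resonances is bounded by a product, which is all that the induction over scales requires.

Several ingredients are borrowed. The description of a bad box by a hierarchy of resonances goes back to [12]. We allow a growing number of bad boxes as in [13], and iterate over concentric boxes as in [5]. The use of unique continuation to bound the influence of one coupling is due to Bourgain and Kenig [4]. The initial estimate follows the idea of [22], with the dominant cells of [21]. Different joint eigenvalue estimates, for lattice models, are in [1, 19].

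Section 1.1 fixes the setting and Section 1.2 contains the results. Sections 2 and 3 discuss examples, and all proofs are in Section 4. We write $|\cdot|$ for the maximum norm, $C_y=y+[0,1)^d$ for the cell at $y\in\mathbb Z^d$, $\chi_y$ for its indicator, and $f_i=f(\cdot-i)$.

### 1.1 Framework

Let $d\ge1$. We make the following assumptions.

**(A1)** The potential $V_0$ is real, bounded and $\mathbb Z^d$-periodic. We put $H_0=-\Delta+V_0$.

**(A2)** The function $f\ge0$ is not almost everywhere zero and is *summable*, that is,
$$\sum_{y\in\mathbb Z^d}F(y)<\infty,\qquad\text{where } F(y)=\|f\|_{L^\infty(C_y)}.$$

**(A3)** The $\omega_i$ are independent with common law $\mu$ on $[0,1]$. For some $\kappa\in(0,1]$,
$$s(h):=\sup_t\mu([t,t+h])\le Ch^\kappa\qquad\text{for all }h>0.$$

The function $W=\sum_if_i$ is bounded and periodic, and $0\le V_\omega\le W$.

**Definition 1.1 (Stable gap).** An interval $(E_-,E_+)$ with $-\infty\le E_-<E_+<\infty$ is a *stable gap* if it is disjoint from $\sigma(H_0+tW)$ for all $t\in[0,1]$.

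**Remark 1.2.**

(i) Any compactly supported Hölder continuous law reduces to one with $0,1\in\operatorname{supp}\mu\subset[0,1]$. To see this, absorb a multiple of $W$ into $V_0$ and rescale $f$.

(ii) Let $\Sigma$ be the almost sure spectrum. By the usual Weyl sequence argument, $\sigma(H_0+tW)\subset\Sigma$ for every $t\in\operatorname{supp}\mu$, cf. [24]. Hence $(-\infty,\inf\Sigma)$ is a stable gap if $0\in\operatorname{supp}\mu$. If $\operatorname{supp}\mu=[0,1]$, every gap of $\Sigma$ is stable.

A *box* is a set $B=B(x,r)=\{y\in\mathbb Z^d:|y-x|\le r\}$. We write $H_B$ for $-\Delta+V_0+V_\omega$ on the cube $\Lambda_B=\bigcup_{y\in B}C_y$ with periodic boundary conditions. The potential is not truncated, so $H_B$ may depend on all couplings.

### 1.2 Main results

**Theorem 1.3 (Localisation at band edges).** Assume (A1)–(A3) and let $E_0$ be a finite endpoint of a stable gap. There are $\delta,\gamma>0$ such that the following holds for $I=[E_0-\delta,E_0+\delta]$.

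(i) Almost surely, $H_\omega$ has pure point spectrum in $I$. Every eigenfunction $\psi$ with eigenvalue in $I$ satisfies $\|\chi_y\psi\|\le C_\psi e^{-\gamma|y|}$ for all $y$.

(ii) For every $\zeta\in(0,1)$ there is $C_\zeta<\infty$ such that, for all $x,y\in\mathbb Z^d$,
$$\mathbb E\Big[\sup_{|h|\le1}\big\|\chi_x\,h(H_\omega)\mathbf 1_I(H_\omega)\,\chi_y\big\|_{\rm HS}\Big]\le C_\zeta\,e^{-|x-y|^\zeta}.$$
The supremum is over Borel functions $h$.

Part (ii) is the form of dynamical localisation that Germinet and Klein [13] established under independence at a distance. Summing it over $x$ gives the following.

**Corollary 1.4 (Absence of transport).** For every $q>0$,
$$\mathbb E\Big[\sup_{t\in\mathbb R}\big\||X|^q e^{-itH_\omega}\mathbf 1_I(H_\omega)\chi_0\big\|_{\rm HS}\Big]<\infty,$$
where $X$ is the position operator.

Theorem 1.3 rests on two estimates that hold at all energies and for every law $\mu$ on $[0,1]$. The first is the substitute for independence.

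**Theorem 1.5 (Joint Wegner estimate).** Assume (A1) and (A2), and let $E_0\in\mathbb R$. There are $C,R<\infty$ with the following property. Let $B_1,\dots,B_n$ be boxes at pairwise distance at least $R$, and put $N_j=\sharp B_j$. Let $\mathcal D$ be an event determined by the couplings outside these boxes. Then, for $|E-E_0|\le1$ and $\varepsilon_1,\dots,\varepsilon_n\in(0,1]$,
$$\mathbb P\Big(\mathcal D\cap\bigcap_{j=1}^n\{\operatorname{dist}(E,\sigma(H_{B_j}))\le\varepsilon_j\}\Big)\le\mathbb P(\mathcal D)\prod_{j=1}^nCN_j\,s(CN_j\varepsilon_j).$$

The distance $R$ does not depend on the number of boxes, their sizes or the widths $\varepsilon_j$. The second estimate allows us to treat all energies at once.

**Theorem 1.6 (Separation of spectra).** In the same setting, let $B_1,B_2$ be boxes at distance at least $R$, with at most $N$ points each. Then, for $\varepsilon\in(0,1]$,
$$\mathbb P\big(\exists E\in[E_0-1,E_0+1]:\operatorname{dist}(E,\sigma(H_{B_j}))\le\varepsilon\text{ for }j=1,2\big)\le CN^5s(CN\varepsilon).$$

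## 2 Power-law interactions

Our main application is the model of [18]. For it, we identify the exact range of exponents.

**Corollary 2.1.** Assume (A1) and (A3) with $\operatorname{supp}\mu=[0,1]$.

(i) If $0\le f\le C(1+|x|)^{-m}$ with $m>d$, and $f$ is not almost everywhere zero, then the conclusions of Theorem 1.3 hold at every edge of $\Sigma$.

(ii) If $f\ge c(1+|x|)^{-m}$ with $m\le d$, then $V_\omega\equiv\infty$ almost surely.

Part (i) requires no lower bound on the tail of $f$ and no covering condition. It also makes no assumption on the Floquet eigenvalues of $H_0$, or on the decay of $\mu$ at the ends of its support. In particular, it applies to the uniform distribution.

## 3 Further examples

Theorem 1.3 also covers interactions that obey no bound $C(1+|x|)^{-m}$ with $m>d$. Each of the following satisfies (A2).

- **Critical decay:** $f(x)=(1+|x|)^{-d}\log^{-\beta}(2+|x|)$ with $\beta>1$.
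- **Anisotropic decay:** $f(x)=\prod_{j=1}^d(1+|x_j|)^{-\beta}$ with $\beta>1$.
- **Lacunary interactions:** $f=\sum_{n\ge1}n^{-2}\chi_{z_n}$ for arbitrary distinct points $z_n\in\mathbb Z^d$. By choosing the $z_n$ sparse, one can make $f$ decay arbitrarily slowly.

The couplings may be singular, for instance Cantor distributed.

We do not treat Bernoulli couplings, sign-changing $f$, or conditionally convergent potentials. We also exclude the local $L^p$ singularities that [18] allows.

## 4 Proofs

### 4.1 Preliminaries

Fix $E_0$, and put $I_*=[E_0-2,E_0+2]$ and $M=\|V_0\|_\infty+\|W\|_\infty+|E_0|+2$. Constants $C,c>0$ depend only on the model and on $E_0$. After translating $f$ by a lattice vector, we may assume that $f>0$ on a subset of $C_0$ of positive measure. This only relabels the couplings.

For $0\le Q\le W$, let $h_B(Q)=-\Delta+V_0+Q$ on $\Lambda_B$ with periodic boundary conditions. Thus $H_B=h_B(V_\omega)$. Its eigenvalues are $\lambda_1\le\lambda_2\le\dots$. We take eigenfunctions real and extend them periodically. If the eigenvalue lies in $I_*$, the extension solves

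$$\Delta u=qu\quad\text{on }\mathbb R^d\text{ for some real }q\text{ with }\|q\|_\infty\le M. \tag{1}$$

We use the following standard facts.

**(S1)** Solutions of (1) lie in $H^2_{\rm loc}$ and satisfy $\|u\|_{H^1(C_y)}\le C\max_{|z-y|\le1}\|\chi_zu\|$.

**(S2)** A solution of (1) that vanishes on a set of positive measure vanishes identically. Indeed, it has a zero of infinite order [11], and strong unique continuation applies [15]. For $d=1$ this is elementary.

**(S3)** The operator $h_B(Q)$ has at most $C\,\sharp B$ eigenvalues in $(-\infty,E_0+2]$. Moreover, $\operatorname{Tr}(\chi_y\mathbf 1_{I_*}(H_\omega)\chi_y)\le C$ [23].

**(S4)** Add $tP$ to a box operator, where $P$ is a bounded real potential. The ordered eigenvalues are Lipschitz in $t$. The right derivatives of those equal to $\lambda$ are the eigenvalues of the compression of $P$ to the eigenspace of $\lambda$ [16]. The sum $\lambda_1+\dots+\lambda_p$ is concave in $t$, since by Ky Fan's principle it is an infimum of affine functions.

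**(S5)** (Combes–Thomas estimate, cf. [24].) Let $B=B(x,r)$, $E\in I_*$ and $g\in(0,1]$. If $\operatorname{dist}(E,\sigma(H_B))\ge g$, then
$$\|\chi_x(H_B-E)^{-1}\chi_z\|\le Cg^{-1}e^{-cg|z-x|}\qquad\text{for }z\in B.$$
This follows by conjugating with $e^{cg\rho}$, where $\rho$ is a smoothed torus distance from $x$, and using $\|\nabla(H_B-E)^{-1}\|\le C/g$.

**(S6)** For spectrally almost every $E$, the equation $H_\omega u=Eu$ has a non-zero polynomially bounded solution [23].

The first lemma collects the possible shapes of an eigenfunction near a cell where it is large. Let $\Theta=2\sum_{z\in\mathbb Z^d}e^{-|z|}$. Let $\mathcal K$ be the set of real solutions of (1) with $\|\chi_0u\|=1$ and $\|\chi_zu\|^2\le\Theta e^{|z|}$ for all $z$.

**Lemma 4.1.** The set $\mathcal K$ is compact in $L^2_{\rm loc}$. For every $i\in\mathbb Z^d$,
$$\alpha(i):=\inf_{u\in\mathcal K}\int_{C_i}f_i\,u^2>0.$$

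*Proof.* By (S1), a sequence $u_n\in\mathcal K$ is bounded in $H^1_{\rm loc}$. Along a subsequence, $u_n\to u$ in $L^2_{\rm loc}$ and the coefficients $q_n$ converge weakly-$*$ to some $q$. Then $\Delta u=qu$ and $u\in\mathcal K$. The integral is continuous in $u$, and it is positive on $\mathcal K$ by (S2). ∎

Put $a=\alpha(0)/2$ and choose $R\ge1$ such that

$$\sum_{|z|\ge R}F(z)\le a/2. \tag{2}$$

The set $\mathcal K_0=\{u\in\mathcal K:\|\chi_zu\|\le1\text{ for all }z\}$ is compact. By (A2) and dominated convergence, the pseudometric
$$\varrho(u,u')=\sum_zF(z)\|\chi_z(u-u')\|$$
is continuous on it. Hence $\mathcal K_0$ is a union of finitely many closed sets $\mathcal K_1,\dots,\mathcal K_K$, each of $\varrho$-diameter at most $a$.

Let $\psi$ be an eigenfunction of $H_B$ with eigenvalue in $I_*$. We call $i\in B$ a *peak* of $\psi$ if it maximises $\|\chi_i\psi\|$. In that case

$$\frac{\psi(\cdot+i)}{\|\chi_i\psi\|}\in\mathcal K_0,\qquad\text{and therefore}\qquad\int_{\Lambda_B}f_i\psi^2\ge2a\|\chi_i\psi\|^2. \tag{3}$$

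We also need the usual geometric resolvent inequality.

**Lemma 4.2.** Let $B=B(x,r)$ with $r\ge4$, let $E\in I_*\setminus\sigma(H_B)$, and let $u$ solve $H_\omega u=Eu$ on $\mathbb R^d$. Then, for $|y-x|\le r-2$,
$$\|\chi_yu\|\le C\sum_{|z-x|=r-1}\|\chi_y(H_B-E)^{-1}\chi_z\|\;\max_{r-2\le|z'-x|\le r}\|\chi_{z'}u\|.$$

*Proof.* Take a smooth cutoff $\phi$ that equals one on $\Lambda_{B(x,r-2)}$, is supported in the interior of $\Lambda_{B(x,r-1)}$, and has derivatives bounded uniformly in $r$. Then
$$(H_B-E)(\phi u)=-2\nabla\phi\cdot\nabla u-(\Delta\phi)u.$$
The right-hand side is supported in the cells with $|z-x|=r-1$. Apply the resolvent and use (S1). ∎

### 4.2 Proofs of Theorems 1.5 and 1.6

The product form comes from an elementary observation.

**Lemma 4.3.** Let $\eta_j>0$, and let $b_{jk}\ge0$ satisfy $\sum_{j:j\ne k}b_{jk}\le1/2$ for every $k$. Let $A\subset[0,1]^n$ be a Borel set such that
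$$|t_j-t_j'|\le\eta_j+\sum_{k\ne j}b_{jk}|t_k-t'_k|\qquad\text{for all }t,t'\in A\text{ and all }j.$$
Then $\mu^{\otimes n}(A)\le\prod_js(2\eta_j)$.

*Proof.* Assume that $A$ is non-empty, and let $D_j$ be the diameter of its projection to the $j$-th coordinate. Then $D_j\le\eta_j+\sum_{k\ne j}b_{jk}D_k$. Summing over $j$ gives $\sum_jD_j\le2\sum_j\eta_j$. Hence $D_j\le2\eta_j$ for some $j$, and this projection lies in an interval of $\mu$-measure at most $s(2\eta_j)$.

Every section of $A$ at fixed $t_j$ satisfies the hypothesis in the remaining coordinates. The claim follows from Fubini's theorem and induction on $n$. ∎

*Proof of Theorem 1.5.* For $i\in B_j$ and $\nu\le K$, let $\mathcal A_j(i,\nu)$ be the event that $H_{B_j}$ has an eigenfunction $\psi$ with eigenvalue in $[E-\varepsilon_j,E+\varepsilon_j]$ and $\psi(\cdot+i)\in\mathcal K_\nu$. By (3), these $KN_j$ events cover the event $\{\operatorname{dist}(E,\sigma(H_{B_j}))\le\varepsilon_j\}$.

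Each $\mathcal A_j(i,\nu)$ is closed in $[0,1]^{\mathbb Z^d}$. This is because $\mathcal K_\nu$ is compact and $\omega\mapsto V_\omega$ is continuous with values in $L^\infty(\Lambda_{B_j})$.

Fix $i_j\in B_j$ and $\nu_j\le K$ for every $j$, and freeze all couplings except $t_j=\omega_{i_j}$, $j=1,\dots,n$. This determines whether $\mathcal D$ occurs. Let $A$ be the set of those $t$ for which $\bigcap_j\mathcal A_j(i_j,\nu_j)$ occurs.

Take $t,t'\in A$ and fix $j$. Let $\psi,\psi'$ be corresponding eigenfunctions on $\Lambda=\Lambda_{B_j}$, with eigenvalues $\lambda,\lambda'$. By self-adjointness,

$$\sum_k(t'_k-t_k)\int_\Lambda f_{i_k}\psi\psi'=(\lambda'-\lambda)\int_\Lambda\psi\psi'. \tag{4}$$

Both functions have norm at most one on every cell. The right-hand side is therefore at most $2N_j\varepsilon_j$ in absolute value.

Since $\psi(\cdot+i_j)$ and $\psi'(\cdot+i_j)$ lie in the same set $\mathcal K_{\nu_j}$, we infer from (3) that
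$$\int_\Lambda f_{i_j}\psi\psi'\ge\int_\Lambda f_{i_j}\psi^2-\sum_{y\in B_j}F(y-i_j)\|\chi_y(\psi-\psi')\|\ge2a-a=a.$$
For $k\ne j$ we have
$$\Big|\int_\Lambda f_{i_k}\psi\psi'\Big|\le\sum_{y\in B_j}F(y-i_k)=:a\,b_{jk}.$$
The boxes $B_j$ with $j\ne k$ are disjoint and lie at distance at least $R$ from $i_k$. Hence (2) gives $\sum_{j\ne k}b_{jk}\le1/2$.

By (4), Lemma 4.3 applies to $A$ with $\eta_j=2N_j\varepsilon_j/a$. It yields $\mu^{\otimes n}(A)\le\prod_js(4N_j\varepsilon_j/a)$. We integrate over the frozen couplings on $\mathcal D$ and sum over the $\prod_jKN_j$ choices of $(i_j,\nu_j)$. ∎

*Proof of Theorem 1.6.* On the event in question, there are normalised eigenfunctions $\psi_1,\psi_2$ of $H_{B_1},H_{B_2}$ whose eigenvalues lie in $I_*$ and differ by at most $2\varepsilon$. Put $P_j=\max_{y\in B_j}\|\chi_y\psi_j\|^2$, so that $P_j\ge1/N$. By symmetry, it suffices to treat the case $P_1\ge P_2$.

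Let $i$ be a peak of $\psi_1$. By (3) and (2),
$$\langle\psi_1,f_i\psi_1\rangle-\langle\psi_2,f_i\psi_2\rangle\ge2aP_1-\tfrac a2P_2\ge a/N.$$
By (S3) and (S4), there are therefore indices $p,q\le CN$ such that $g=\lambda_p(H_{B_1})-\lambda_q(H_{B_2})$ satisfies

$$|g|\le2\varepsilon\qquad\text{and}\qquad g'\ge a/N. \tag{5}$$

Here $g'$ is the right derivative with respect to $t=\omega_i$. If an eigenvalue is degenerate, we choose the index with the largest right derivative in $B_1$ and the one with the smallest in $B_2$.

Now fix $i,p,q$ and all couplings except $t$. Each eigenvalue is a difference of two consecutive partial sums of eigenvalues. By (S4), we can thus write $g=g_1-g_2$, where $g_1,g_2$ are concave with slopes bounded by $CN$.

The monotone function $g_1'+g_2'$ has range in an interval of length $CN$. We can therefore split $[0,1]$ into at most $CN^2$ intervals on each of which it varies by at most $a/(2N)$. The same bound on the variation then holds for $g'$.

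If one of these intervals contains a point satisfying (5), then $g'\ge a/(2N)$ throughout it. Its points with $|g|\le2\varepsilon$ then form a set of diameter at most $8N\varepsilon/a$. Hence (5) has probability at most $CN^2s(8N\varepsilon/a)$. Summing over the at most $CN^3$ choices of $(i,p,q)$ concludes the proof. ∎

### 4.3 Proof of Theorem 1.3

From now on, $E_0$ is a finite endpoint of the stable gap $(E_-,E_+)$.

#### The initial scale

Fix an integer $l$ with $\kappa(2l+1)^d\ge48d$. Let $L_0$ be a large integer, and put $\eta=L_0^{-1/4}$ and $m_0=L_0^{-1/3}$.

Call a site $i$ *idle* if $\omega_i<\eta$ in the case $E_0=E_+$, and if $\omega_i>1-\eta$ in the case $E_0=E_-$. Call $x$ *$0$-singular* if $B(x,L_0)$ contains a box of radius $l$ consisting of idle sites. This event depends only on the couplings in $B(x,L_0)$. For large $L_0$, its probability satisfies

$$p_0\le(3L_0)^d\,(C\eta^\kappa)^{(2l+1)^d}\le L_0^{-10d}. \tag{6}$$

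For a solution $u$, we write $M_x(r)=\max_{|y-x|\le r}\|\chi_yu\|$.

**Lemma 4.4.** For every large $L_0$ there is $\delta\in(0,1/2]$ such that the following holds. If $x$ is not $0$-singular, $|E-E_0|\le\delta$ and $H_\omega u=Eu$, then
$$\|\chi_xu\|\le e^{-m_0L_0}M_x(L_0).$$

*Proof.* Let $B=B(x,L_0)$, let $J$ be the set of non-idle sites of $B$, and put $W_J=\sum_{i\in J}f_i$. Every point of $B$ lies within distance $2l$ of $J$. We first show that there is $c_0>0$, independent of $L_0$ and $J$, such that

$$\langle\psi,W_J\psi\rangle\ge c_0\|\psi\|^2 \tag{7}$$

for every eigenfunction $\psi$ of an operator $h_B(Q)$ with eigenvalue in $I_*$.

Call $y\in B$ *dominant* if $\|\chi_{y+z}\psi\|^2\le\Theta e^{|z|}\|\chi_y\psi\|^2$ for all $z$. Any other $y$ satisfies
$$\|\chi_y\psi\|^2\le\Theta^{-1}\sum_ze^{-|z|}\|\chi_{y+z}\psi\|^2.$$
Summing over $y$ and using periodicity, we see that the dominant cells carry at least half of $\|\psi\|^2$.

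For dominant $y$, choose $i\in J$ with $|i-y|\le2l$. By Lemma 4.1,
$$\int_{C_i}f_i\psi^2\ge\min_{|z|\le2l}\alpha(z)\,\|\chi_y\psi\|^2.$$
Each $i$ is chosen at most $(4l+1)^d$ times. This proves (7).

Put $\delta=c_0\eta/2$, and take $L_0$ so large that $2\delta\le\min\{1,E_+-E_-\}$. By Floquet theory, $\sigma(h_B(tW))\subset\sigma(H_0+tW)$. The continuous function $t\mapsto\lambda_n(h_B(tW))$ thus avoids $(E_-,E_+)$ on $[0,1]$. For every $n$, it follows that either $\lambda_n(h_B(W))\le E_-$ or $\lambda_n(h_B(0))\ge E_+$.

Suppose that $E_0=E_+$, so that $\eta W_J\le V_\omega\le W$. For indices of the first kind, $\lambda_n(H_B)\le E_-$. For indices of the second kind, (S4) and (7) show that $t\mapsto\lambda_n(h_B(tW_J))$ increases at rate at least $c_0$ while it lies in $I_*$. Hence $\lambda_n(H_B)\ge E_++2\delta$.

If $E_0=E_-$, we use $0\le V_\omega\le W-\eta W_J$ in the same way. We then find that $H_B$ has no spectrum in $(E_--2\delta,E_+)$.

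In both cases $\operatorname{dist}(E,\sigma(H_B))\ge\delta$. Lemma 4.2 and (S5) give
$$\|\chi_xu\|\le CL_0^d\delta^{-1}e^{-c\delta L_0}M_x(L_0).$$
Since $\delta L_0=c_0L_0^{3/4}/2$ and $m_0L_0=L_0^{2/3}$, the claim follows for large $L_0$. ∎

This defines $I=[E_0-\delta,E_0+\delta]$.

#### The scales

Let $A=3/\kappa$ and fix an integer $n_0\ge16A$. For $k\ge0$ put
$$n_k=2^kn_0,\qquad Y_k=100(k+1)^2n_k,\qquad L_{k+1}=Y_kL_k,$$
$$v_0=10d\log L_0,\qquad v_{k+1}=n_kv_k/4,\qquad\varepsilon_k=e^{-Av_k}.$$
For large $L_0$ we have

$$e^{v_k}\ge(3L_{k+1})^{8d}\qquad\text{for all }k\ge0. \tag{8}$$

This is clear for $k=0$. It propagates because $v_{k+1}\ge4v_k$ and $Y_{k+1}\le8Y_k\le L_{k+1}$.

Moreover, $\log v_k$, $\log L_k$ and $\log L_{k+1}$ are all asymptotic to $(k^2/2)\log2$. Hence

$$v_k=L_{k+1}^{1-o(1)}\qquad\text{and}\qquad L_k=L_{k+1}^{1-o(1)}. \tag{9}$$

Finally, define the decay rates by $m_{k+1}=m_k(1-\theta_k)$, where
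$$\theta_k=\frac{7n_k}{Y_k}+\frac2{L_k}+\beta_k,\qquad\beta_k=\frac{2(A+1)v_{k+1}}{m_0L_k}.$$
We have $v_{k+1}/L_k\le n_0v_0L_0^{-1}200^{-k}$, so that $\sum_k\beta_k\le CL_0^{-2/3}\log L_0$. Also, $\sum_k7n_k/Y_k<1/8$. For large $L_0$ we thus have $\sum_k\theta_k\le1/2$, and
$$m_k\ge m_*:=m_0/2\qquad\text{for all }k.$$
We take $L_0\ge R$ so large that all constants $C$ occurring in Lemmas 4.6 and 4.7 are at most $e^{v_0}/2$.

**Definition 4.5.** Let $E\in I$ and $\tau\in\{1,2\}$. A point $x$ is *$(0,E,\tau)$-singular* if it is $0$-singular. For $k\ge0$, we call $x$

- *$(k+1,E,\tau)$-resonant* if $\operatorname{dist}(E,\sigma(H_{B(x,r)}))\le\tau\varepsilon_{k+1}$ for some integer $r\in[4,L_{k+1}]$;
- *$(k+1,E,\tau)$-crowded* if $B(x,L_{k+1}-L_k)$ contains $n_k$ points at pairwise distance greater than $3L_k$, all of which are $(k,E,\tau)$-singular;
- *$(k+1,E,\tau)$-singular* if it is resonant or crowded in this sense.

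We omit $\tau$ when $\tau=1$.

#### Decay at non-singular points

**Lemma 4.6.** Let $E\in I$ and $H_\omega u=Eu$. If $x$ is not $(k,E)$-singular, then
$$\|\chi_xu\|\le e^{-m_kL_k}M_x(L_k).$$

*Proof.* The case $k=0$ is Lemma 4.4. Assume the claim for $k$, and let $x$ be neither $(k+1,E)$-resonant nor $(k+1,E)$-crowded. Write $L=L_k$ and $L'=L_{k+1}$.

All $(k,E)$-singular points of $B(x,L'-L)$ lie within distance $3L$ of a set of at most $n_k-1$ points. Call an integer $r\in[4,L'-L]$ *clear* if no $(k,E)$-singular point $y$ satisfies $r-2\le|y-x|\le r$. At most $(n_k-1)(6L+3)$ of these integers are not clear. Hence at least $L'-7n_kL$ of them are clear.

Let $r$ be clear. We apply Lemma 4.2 to $B(x,r)$, bounding the resolvent by $\varepsilon_{k+1}^{-1}$. We then apply the induction hypothesis at each point of the outer shell. With (8), this gives

$$M_x(r-2)\le C(L')^d\varepsilon_{k+1}^{-1}e^{-m_kL}M_x(r+L)\le e^{-m_kL(1-\beta_k)}M_x(r+L). \tag{10}$$

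The last step uses $C(L')^d\varepsilon_{k+1}^{-1}\le e^{(A+1)v_{k+1}}$ and $m_k\ge m_0/2$.

Let $r_1$ be the smallest clear integer. Given $r_j$, let $r_{j+1}$ be the smallest clear integer that is at least $r_j+L+2$, as long as there is one. Every clear integer lies in one of the intervals $[r_j,r_j+L+1]$. The number of terms in this sequence is therefore at least
$$\frac{L'-7n_kL}{L+2}\ge Y_k\Big(1-\frac{7n_k}{Y_k}\Big)\Big(1-\frac2L\Big).$$
Since $M_x$ is non-decreasing, we can chain (10) along the $r_j$. This yields $\|\chi_xu\|\le e^{-m_k(1-\theta_k)L'}M_x(L')$. ∎

#### The probability of singular points

**Lemma 4.7.** For $k\ge1$ and $|x-y|\ge5L_k$,
$$\mathbb P\big(\exists E\in I:\ x\text{ and }y\text{ are both }(k,E)\text{-singular}\big)\le3e^{-v_k}.$$

*Proof.* We first fix $E\in I$ and take $\tau=2$. Singular events at distant points are not independent, so we unfold Definition 4.5 completely before estimating any probability.

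Define *witnesses* recursively.

- The only $0$-witness at $x$ is the single *leaf* $B(x,L_0)$. It *occurs* if $x$ is $0$-singular, and its *weight* is $p_0$.
- A $(k+1)$-witness at $x$ of the first kind is a single leaf $B(x,r)$ with $4\le r\le L_{k+1}$. It occurs if $\operatorname{dist}(E,\sigma(H_{B(x,r)}))\le2\varepsilon_{k+1}$. Its weight is $C(3L_{k+1})^{2d}\varepsilon_{k+1}^\kappa$, where $C$ is chosen so that this dominates the corresponding factor in Theorem 1.5.
- A $(k+1)$-witness at $x$ of the second kind consists of $n_k$ points placed as in the definition of crowded, together with a $k$-witness at each of them. It occurs if all these witnesses occur. Its weight is the product of their weights.

A point is $(k,E,2)$-singular exactly if some $k$-witness at it occurs. The leaves of a $k$-witness at $x$ lie in $B(x,L_k)$. By induction, they are therefore at pairwise distance greater than $L_0\ge R$.

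The events attached to the leaves of level $0$ are independent, and they are determined by couplings outside all other leaves. Let $\mathcal D$ be their intersection. Applying Theorem 1.5 to the remaining leaves shows that *every witness occurs with probability at most its weight*.

Let $w_k$ be the total weight of all $k$-witnesses at a given point. Then
$$w_{k+1}\le C(3L_{k+1})^{2d+1}\varepsilon_{k+1}^\kappa+\big((3L_{k+1})^dw_k\big)^{n_k}.$$
We claim that $w_k\le e^{-v_k}$. For $k=0$, this is (6). If it holds for $k$, then by (8) the second term is at most $e^{-n_kv_k/2}=e^{-2v_{k+1}}$. Since $\varepsilon_{k+1}^\kappa=e^{-3v_{k+1}}$, the first term is at most $e^{-v_{k+1}}/2$. This proves the claim. The bound on the second term also shows that

$$\mathbb P\big(x\text{ is }(k+1,E,2)\text{-crowded}\big)\le e^{-2v_{k+1}}. \tag{11}$$

Next we let the energy vary. Choose a grid of at most $2/\varepsilon_k$ points of $I$ such that every $E\in I$ is within $\varepsilon_k$ of a grid point $E'$. Being $(k+1,E)$-crowded involves only the widths $\varepsilon_1,\dots,\varepsilon_k$, none of which is smaller than $\varepsilon_k$. Hence a $(k+1,E)$-crowded point is $(k+1,E',2)$-crowded. As $v_{k+1}\ge4Av_k$, we deduce from (11) that

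$$\mathbb P\big(\exists E\in I:x\text{ is }(k+1,E)\text{-crowded}\big)\le2e^{Av_k-2v_{k+1}}\le e^{-v_{k+1}}. \tag{12}$$

Finally, suppose that $x$ and $y$ are both $(k,E)$-singular. Then one of them is crowded, or both are resonant. By (12), the first case occurs for some $E\in I$ with probability at most $2e^{-v_k}$. For the second case, we sum Theorem 1.6 over the two radii. This gives the bound
$$CL_k^2(3L_k)^{6d}\varepsilon_k^\kappa\le e^{-v_k},$$
again by (8). ∎

#### Conclusion

*Proof of Theorem 1.3.* We begin with Part (i). By Lemma 4.7, (8) and the Borel–Cantelli lemma, the following holds almost surely for every $x\in\mathbb Z^d$ and all large $k$. If $x$ is $(k,E)$-singular for some $E\in I$, then no point $z$ with $5L_k\le|z-x|\le15L_{k+1}$ is $(k,E)$-singular.

Let $u\ne0$ be a polynomially bounded solution of $H_\omega u=Eu$ with $E\in I$. Choose $x$ with $\chi_xu\ne0$. By Lemma 4.6, $x$ is $(k,E)$-singular for all large $k$, since otherwise $\chi_xu=0$.

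Given $y$ with $D=|y-x|$ large, choose $k$ with $10L_k\le D\le10L_{k+1}$. No point within distance $D/2$ of $y$ is $(k,E)$-singular. Starting at $y$, we can therefore apply Lemma 4.6 successively $\lfloor D/(2L_k)\rfloor$ times. This gives
$$\|\chi_yu\|\le e^{-m_*D/3}M_x(2D).$$
As $u$ is polynomially bounded, it decays exponentially at rate $\gamma=m_*/4$. In particular, it is an eigenfunction. By (S6), the spectrum in $I$ is pure point. The decay bound applies to every eigenfunction with eigenvalue in $I$, which proves Part (i).

For Part (ii), let $(\psi_n)$ be an orthonormal basis of eigenfunctions for the range of $\mathbf 1_I(H_\omega)$. The supremum in Part (ii) is unchanged if it is restricted to a suitable countable family of continuous functions, so it is measurable. It is bounded by
$$S(x,y)=\sum_n\|\chi_x\psi_n\|\,\|\chi_y\psi_n\|.$$
By the Cauchy–Schwarz inequality and (S3), we have $S(x,y)\le C$ for all $x,y$.

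Let $D=|x-y|\ge5L_1$, and choose $k\ge1$ with $5L_k\le D<5L_{k+1}$. Outside the event of Lemma 4.7, Lemma 4.6 applies to each $\psi_n$ at $x$ or at $y$. There we have
$$S(x,y)\le e^{-m_*L_k}\sum_{x'\in B(x,L_k)}\ \sum_{y'\in B(y,L_k)}S(x',y')\le CL_k^{2d}e^{-m_*L_k}.$$
The expectation in Part (ii) is thus at most
$$CL_k^{2d}e^{-m_*L_k}+Ce^{-v_k}.$$
By (9), this is at most $C_\zeta e^{-D^\zeta}$ for every $\zeta<1$. For $D<5L_1$, the bound $S(x,y)\le C$ suffices. ∎

### 4.4 Proofs of the corollaries

*Proof of Corollary 1.4.* The norm in question is at most
$$\sum_x(1+|x|)^q\,\|\chi_xe^{-itH_\omega}\mathbf 1_I(H_\omega)\chi_0\|_{\rm HS}.$$
Take the supremum over $t$ in each term and apply Theorem 1.3 (ii). ∎

*Proof of Corollary 2.1.* For $m>d$, Assumption (A2) holds. By Remark 1.2 (ii), every edge of $\Sigma$ is an endpoint of a stable gap. Hence Part (i) follows from Theorem 1.3.

For Part (ii), note that
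$$V_\omega(x)\ge c(1+|x|)^{-m}\sum_i\omega_i(1+|i|)^{-m}.$$
The terms of this series are independent, non-negative and bounded, and the sum of their means diverges. The series therefore diverges almost surely. ∎
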